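\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Sumsets and thin sets of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Gy\H{o}ry, Hajdu and S\'ark\"ozy showed that the integers composed of the primes in a set $P$ do not form a sumset, even up to finitely many exceptions, if $P$ has fewer than $\frac{1}{51}\log\log x$ elements up to $x$. They asked about denser sets. We prove that $x^{1/(\log\log x)^{1+\delta}}$ elements can be allowed, for any $\delta>0$. We obtain the same conclusion for the $y(n)$-smooth numbers, for every non-decreasing threshold $y(n)=n^{o(1)}$. The proofs combine the product formula for a local pairing on the projective line with a count of divisors.
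\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Let $P$ be a non-empty set of primes, let $\pi_P(x)$ be the number of its elements up to $x$, and let $R_P$ be the set of positive integers all of whose prime factors lie in $P$. We ask whether the multiplicative semigroup $R_P$ can be a sumset. Write $E\sim E'$ if the sets $E$ and $E'$ differ by finitely many elements. Following H.-H.~Ostmann \cite{os}, an infinite set $E$ of positive integers is called \emph{totally primitive} if there are no sets $A,B$ of non-negative integers such that:
\begin{itemize}
\item[(i)] each of $A$ and $B$ has at least two elements;
\item[(ii)] $E\sim A+B$.
\end{itemize}
If $P$ omits only finitely many primes then $R_P$ is periodic, and so it is not totally primitive. C.~Elsholtz and A.~Harper \cite{eh} observed that $R_P$ is totally primitive if $P$ is finite, and they ruled out decompositions into three summands for suitably regular sets $P$ of positive density. For infinite thin sets the best result known to us is due to K.~Gy\H{o}ry, L.~Hajdu and A.~S\'ark\"ozy \cite{ghs2}. Using bounds for the number of solutions of unit equations, they prove that $R_P$ is totally primitive if
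\[ \pi_P(x)<\tfrac{1}{51}\log\log x \]
for large $x$. They raise the question whether $R_P$ can be totally primitive when $\pi_P(x)/\log\log x$ tends to infinity.

We answer this question in a strong form. Let us call $P$ \emph{thin} if there is a $\delta>0$ such that
\begin{equation} \label{thin}
\pi_P(x)\le x^{1/(\log\log x)^{1+\delta}}
\end{equation}
for all large $x$. This allows, for instance, $\pi_P(x)$ to be as large as $\exp((\log x)^{0.99})$. No regularity of $P$ is required.
\begin{thmA} Let $P$ be a non-empty thin set of primes. Then $R_P$ is totally primitive.
\end{thmA}
In fact every subset of $R_P$ of positive lower relative density is totally primitive. The same proof deals with the multiplicative question, which is studied for very sparse $P$ in \cite{ghs3}.
\begin{thmB} Let $P$ be a non-empty thin set of primes and let $c$ be a non-zero integer. Then there are no sets $A,B$ of positive integers, each with at least two elements, such that $R_P+c\sim A\cdot B$.
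\end{thmB}
One may also let the admissible primes depend on the integer. For a non-decreasing function $y$ on the positive integers with values in $[2,\infty)$, let $F_y$ be the set of those $n$ that have no prime factor larger than $y(n)$. The study of decompositions of $F_y$ was proposed by S\'ark\"ozy \cite{sa}, for $y(n)$ a fixed power of $n$. Our concern is with smaller thresholds. Gy\H{o}ry, Hajdu and S\'ark\"ozy \cite{ghs1} show that $F_y$ is totally primitive if $y(n)<2^{-32}\log n$ for large $n$. Elsholtz and Harper \cite{eh} exclude three summands for regularly growing $y(n)$ between a large power of $\log n$ and a small power of $n$. Neither result applies to $y(n)=\log n$, for example.
\begin{thmC} Assume that $\liminf_{n\to\infty}\log y(n)/\log n=0$. Then $F_y$ is totally primitive.
\end{thmC}

Our proofs rest on two estimates, one for each summand. Suppose that the elements of $A+B$ up to a given size involve only a set $S$ of $s$ primes. The first estimate says that the smaller summand has size polynomial in $s$, up to a logarithm. It comes from the product formula and the positivity of a local pairing on $\mathbb{P}^1(\mathbb{Q})$. This principle is not new. It underlies P.~X.~Gallagher's larger sieve \cite{ga} and N.~Elkies's bound for sums of Green's functions \cite[Chapter VI, \S5]{la}. Without a restriction on the size of the integers, bounding such summands is the classical problem of \cite{et} and \cite{gst}. We understand that a related positivity argument has recently been applied to that problem, which is number~126 in \cite{bl}.

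The second estimate says that the larger summand is sparse in $R_S$. Here sparseness is measured with Rankin's weights $n^{-\sigma}$, for which $R_S$ has total mass
\[ \zeta_S(\sigma)=\prod_{p\in S}(1-p^{-\sigma})^{-1}\, . \]
We save a fixed power of $\zeta_S(\sigma)$, uniformly in $S$ and $\sigma$. The argument is a count of divisors and uses nothing about the distribution of $R_S$ in residue classes. This is what allows us to treat arbitrary thin sets of primes.

The first estimate is obtained in Section~\ref{pairing}. In Section~\ref{mainresult} we prove the second, and combine the two into an inequality that every sumset satisfies (Theorem~\ref{main}). Section~\ref{euler} shows that a thin set of primes violates this inequality at a suitable scale, which gives Theorems A and B. Theorem C is proven in Section~\ref{smooth}. We write $\tau(n)$ for the number of divisors of $n$, and $U\ll V$ for $U=O(V)$.

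\section{Local pairings and the product formula} \label{pairing}

We represent each point $\xi$ of $\mathbb{P}^1(\mathbb{Q})$ by a pair $(\xi_0,\xi_1)$ of coprime integers, and we call $\max(|\xi_0|,|\xi_1|)$ its height. For distinct points $\xi,\eta$ and a place $v$ of $\mathbb{Q}$ we put:
\[ [\xi,\eta]=|\xi_0\eta_1-\xi_1\eta_0| \, , \quad (\xi,\eta)_v=-\log \big|[\xi,\eta]\big|_v \, . \]
The product formula reads $\sum_v(\xi,\eta)_v=0$.

\begin{prop} \label{bipartite} Let $S$ be a set of $s\ge1$ primes and let $T\ge2$. Let $U,V$ be disjoint subsets of $\mathbb{P}^1(\mathbb{Q})$, each consisting of $N$ points of height at most $T$. Assume that $[\xi,\eta]\in R_S$ for all $\xi\in U$ and $\eta\in V$. Then $N\ll s^2\log T$, with an absolute implied constant.
\end{prop}
\begin{proof} We may assume that $N\ge1$. Let $\epsilon$ be the function equal to $1$ on $U$ and to $-1$ on $V$, and put:
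\[ e_v=\sum_{\xi\ne\eta}\epsilon(\xi)\epsilon(\eta)(\xi,\eta)_v \, , \]
the sum running over ordered pairs of distinct points of $U\cup V$. Then $\sum_v e_v=0$. We bound each $e_v$ from below.

Let $p$ be a prime. The power $p^j$ divides $[\xi,\eta]$ precisely when $\xi$ and $\eta$ have the same image in $\mathbb{P}^1(\mathbb{Z}/p^j\mathbb{Z})$, and we have $1\le[\xi,\eta]\le2T^2$. Hence:
\begin{equation} \label{finite}
e_p=\log p\sum_{j\ge1,\ p^j\le2T^2}\Big(\sum_{C}\Big(\sum_{\xi\in C}\epsilon(\xi)\Big)^2-2N\Big)\ge-2N\log(2T^2) \, ,
\end{equation}
where $C$ runs over the fibers of $U\cup V\to\mathbb{P}^1(\mathbb{Z}/p^j\mathbb{Z})$.

If $p\notin S$ then pairs of opposite sign contribute nothing to $e_p$, so that $e_p\ge0$. Let $\ell$ be the least prime outside $S$. As $\mathbb{P}^1(\mathbb{F}_\ell)$ has $\ell+1$ points, the Cauchy-Schwarz inequality applied to $U$ and to $V$ gives:
\begin{equation} \label{ell}
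e_\ell\ge2\Big(\frac{N^2}{\ell+1}-N\Big)\log\ell \, .
\end{equation}

For the infinite place write $\xi_0+i\xi_1=\|\xi\|\mathrm{e}^{i\theta}$ and put $z_\xi=\mathrm{e}^{2i\theta}$. Then:
\[ [\xi,\eta]=\tfrac12\|\xi\|\,\|\eta\|\,|z_\xi-z_\eta| \, , \]
and in particular $|z_\xi-z_\eta|\ge T^{-2}$ for $\xi\ne\eta$. Since $\sum_{\eta\ne\xi}\epsilon(\eta)=-\epsilon(\xi)$ we find:
\[ e_\infty=2\sum_\xi\log\|\xi\|-2N\log2-\sum_{\xi\ne\eta}\epsilon(\xi)\epsilon(\eta)\log|z_\xi-z_\eta| \, . \]
Put $r=1-1/(4NT^2)$. Replacing $|z_\xi-z_\eta|$ by $|z_\xi-rz_\eta|$ changes each logarithm by at most $1/(2N)$, and hence changes the last sum by at most $2N$. With the diagonal included we have:
\[ -\sum_{\xi,\eta}\epsilon(\xi)\epsilon(\eta)\log|z_\xi-rz_\eta|=\sum_{j\ge1}\frac{r^j}{j}\Big|\sum_\xi\epsilon(\xi)z_\xi^j\Big|^2\ge0 \, , \]
and the diagonal contributes $2N\log(4NT^2)$ to the left hand side. It follows that:
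\begin{equation} \label{infinite}
e_\infty\ge-2N\big(1+\log(8NT^2)\big) \, .
\end{equation}

We now use (\ref{finite}) for $p\in S$, together with (\ref{ell}), (\ref{infinite}) and the trivial bound $N\le(2T+1)^2$. The product formula gives:
\[ \Big(\frac{N}{\ell+1}-1\Big)\log\ell\ll s\log T \, . \]
The prime $\ell$ is among the first $s+1$ primes. By Chebyshev's estimate we have $\ell/\log\ell\ll s$, and hence also $\ell\ll s^2$. This yields the stated bound.
\end{proof}

It is convenient to treat sums and shifted products together. Let $E$ be an infinite set of positive integers. By a \emph{decomposition} of $E$ we mean a triple $(\Phi,A,B)$, where $A$ and $B$ have at least two elements each, where $E\sim\{\Phi(a,b):a\in A,\,b\in B\}$, and where one of the following holds:
\begin{itemize}
\item $\Phi(a,b)=a+b$, and $A,B$ are sets of non-negative integers;
\item $\Phi(a,b)=ab-c$ for a non-zero integer $c$, and $A,B$ are sets of positive integers.
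\end{itemize}
In both cases $\Phi$ is symmetric, is increasing in each variable, and takes each value finitely often. Hence there is a $t_0\ge1$ such that:
\begin{equation} \label{t0}
\Phi(a,b)\in E \quad\text{for all } a\in A,\ b\in B \text{ with } \max(a,b)\ge t_0 \, .
\end{equation}
For real $x\ge2$ we put $A_x=A\cap[0,2x]$ and $B_x=B\cap[0,2x]$. We say that a finite non-empty set $S$ of primes is \emph{sufficient for $x$} if every element of $E$ up to $\Phi(2x,2x)$ lies in $R_S$.

\begin{cor} \label{small} Let $(\Phi,A,B)$ be a decomposition of $E$, and let $S$ be a set of $s$ primes which is sufficient for $x$. Then:
\[ \min(\#A_x,\#B_x)\ll s^2\log x \, , \]
where the implied constant depends only on the decomposition.
\end{cor}
\begin{proof} Discard the elements smaller than $t_0$, and choose equally many of the remaining elements from $A_x$ and from $B_x$. Send $a$ to the point $\xi=(a:1)$. Send $b$ to $\eta=(-b:1)$ in the additive case, and to $\eta=(c:b)$ in the multiplicative case. Both maps are injective, and the points have height $O(x)$. By (\ref{t0}) the number $\Phi(a,b)$ lies in $R_S$. In particular it is non-zero, so $\xi\ne\eta$. As $[\xi,\eta]$ divides $\Phi(a,b)$, Proposition~\ref{bipartite} applies.
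\end{proof}

\section{Main result} \label{mainresult}

We keep the terminology of Section~\ref{pairing}. The following theorem says that a decomposable set carries only a small part of the mass of $R_S$, provided that this mass is large compared with the number of primes involved.

\begin{thm} \label{main} Let $(\Phi,A,B)$ be a decomposition of $E$. Then for all large $x$, all sets $S$ of $s$ primes which are sufficient for $x$, and all $0<\sigma\le1$, the inequality:
\[ \sum_{n\in E,\ n\le x}n^{-\sigma}\ll(s\log x)^3\,\zeta_S(\sigma)^{0.98} \]
holds. The lower bound on $x$ and the implied constant depend only on the decomposition.
\end{thm}

We need two lemmas on divisors. The first shows that most of the mass of $R_S$ sits on integers with many divisors.

\begin{lem} \label{fewdivisors} Let $S$ be a finite set of primes, let $\sigma>0$ and put $\zeta=\zeta_S(\sigma)$. Then the sum of $n^{-\sigma}$ over all $n\in R_S$ with $\tau(n)\le\zeta^{0.54}$ is at most $\zeta^{0.98}$.
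\end{lem}
\begin{proof} Put $\gamma=2^{-1/2}$. By convexity we have $(1+t)^{-1/2}\le1-(1-\gamma)t$ for $0\le t\le1$. For each $j\ge0$ this gives:
\[ (j+1)^{-1/2}=\prod_{i=1}^j\Big(1+\frac1i\Big)^{-1/2}\le\prod_{i=1}^j\frac{\gamma+i-1}{i} \, . \]
The right hand side is the coefficient of $t^j$ in $(1-t)^{-\gamma}$. Comparing Euler products we obtain:
\[ \sum_{n\in R_S}\tau(n)^{-1/2}n^{-\sigma}\le\zeta^\gamma \, . \]
The sum in the lemma is therefore at most $\zeta^{0.27+\gamma}$, and $\gamma<0.71$.
\end{proof}

The second lemma produces many pairs of divisors whose product has a prescribed size. Let $n_1,n_2$ be positive integers, put $\nu=\sqrt{n_1n_2}$, and let $Q\ge1$ be such that no prime power dividing $n_1$ or $n_2$ exceeds $Q$. We call a pair $(m_1,m_2)$ of positive integers \emph{central} for $(n_1,n_2)$ if:
\[ m_1\mid n_1 \, , \quad m_2\mid n_2 \, , \quad \nu\le m_1m_2\le Q\nu \, . \]

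\begin{lem} \label{central} There are at least $\tau(n_1)\tau(n_2)/(1+\log_2(n_1n_2))$ central pairs, where $\log_2$ is the logarithm to base~$2$.
\end{lem}
\begin{proof} Let $D$ be the set of all pairs of divisors $(m_1,m_2)$ of $(n_1,n_2)$. List the prime powers exactly dividing $n_1$, followed by those exactly dividing $n_2$, as $q_1,\ldots,q_w$. Then $w\le\log_2(n_1n_2)$. We identify $D$ with the set of tuples $(d_1,\ldots,d_w)$ with $d_j\mid q_j$, so that $m_1m_2=d_1\cdots d_w$.

For $0\le j\le w$ let $\iota_j$ be the permutation of $D$ that replaces $d_i$ by $q_i/d_i$ for all $i\le j$. Fix $d\in D$, and let $M_j$ be the product of the entries of $\iota_j(d)$. We have $M_0M_w=\nu^2$, so one of $M_0,M_w$ is at most $\nu$ and the other is at least $\nu$. The ratio of two consecutive $M_j$ lies between $1/Q$ and $Q$. Hence some $M_j$ lies in $[\nu,Q\nu]$. Thus $D$ is covered by the inverse images of the set of central pairs under the $w+1$ permutations $\iota_j$.
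\end{proof}

We can now bound the mass of the integers at which two linear forms both take values in $R_S$.

\begin{prop} \label{pairs} Let $\lambda_i(b)=\alpha_ib+\beta_i$ for $i=1,2$ have integer coefficients, with $\alpha_i\ge1$ and $\Delta=\alpha_1\beta_2-\alpha_2\beta_1\ne0$. Let $S$ be a set of $s\ge1$ primes, let $0<\sigma\le1$ and let $x\ge2$. Let $\mathcal{B}$ be the set of positive integers $b\le x$ such that $\lambda_1(b)$ and $\lambda_2(b)$ lie in $R_S$. Then:
\[ \sum_{b\in\mathcal{B}}b^{-\sigma}\ll(s+\log x)\,\zeta_S(\sigma)^{0.98} \, , \]
where the implied constant depends only on $\lambda_1$ and $\lambda_2$.
\end{prop}
\begin{proof} There is an $M\ge1$, depending only on the two forms, such that $b/M\le\lambda_i(b)\le Mb$ whenever $b$ and $\lambda_i(b)$ are positive integers. Put $\zeta=\zeta_S(\sigma)$ and define $Q>1$ by $Q^\sigma=\zeta^{0.02}$.

Call $n\in R_S$ \emph{exceptional} if $\tau(n)\le\zeta^{0.54}$, or if $n$ is divisible by a prime power larger than $Q$. For $p\in S$ let $q$ be the least power of $p$ exceeding $Q$. The multiples of $q$ in $R_S$ have mass $q^{-\sigma}\zeta\le\zeta^{0.98}$. Together with Lemma~\ref{fewdivisors} this shows that the exceptional integers have mass at most $(s+1)\zeta^{0.98}$. Each $\lambda_i$ is injective and $b^{-\sigma}\le M\lambda_i(b)^{-\sigma}$. Hence the $b\in\mathcal{B}$ for which $\lambda_1(b)$ or $\lambda_2(b)$ is exceptional contribute $O(s\zeta^{0.98})$ to the sum.

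Let $\mathcal{B}'$ be the set of remaining $b$. We estimate the sum:
\[ \Sigma=\sum_{b\in\mathcal{B}'}\ \sum_{(m_1,m_2)}(m_1m_2)^{-\sigma} \]
in two ways, where $(m_1,m_2)$ runs over the central pairs for $(\lambda_1(b),\lambda_2(b))$. By Lemma~\ref{central} each $b\in\mathcal{B}'$ has $\gg\zeta^{1.08}/\log x$ central pairs, and each of them satisfies $m_1m_2\le QMb$. This gives:
\[ \Sigma\gg\frac{\zeta^{1.06}}{\log x}\sum_{b\in\mathcal{B}'}b^{-\sigma} \, . \]

Conversely, suppose that a given pair $(m_1,m_2)$ is central for both $b$ and $b'$. Then $b,b'\le Mm_1m_2$. As $m_i$ divides $\alpha_i(b-b')$, the least common multiple of $m_1$ and $m_2$ divides $\alpha_1\alpha_2(b-b')$. Their greatest common divisor divides $\alpha_1\lambda_2(b)-\alpha_2\lambda_1(b)=\Delta$. So $m_1m_2$ divides $\Delta\alpha_1\alpha_2(b-b')$. It follows that the pair is central for at most $1+M|\Delta|\alpha_1\alpha_2$ values of $b$. Since $m_1,m_2\in R_S$ we get $\Sigma\ll\zeta^2$.

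Comparing the two estimates, we see that $\mathcal{B}'$ contributes $O(\zeta^{0.94}\log x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] By Corollary~\ref{small} and the symmetry of $\Phi$ we may assume that $\#A_x\ll s^2\log x$. Let $a_1<a_2$ be the two smallest elements of $A$. For large $x$ they lie in $A_x$. The forms $\lambda_i(b)=\Phi(a_i,b)$ satisfy the conditions of Proposition~\ref{pairs}, with $\Delta=a_2-a_1$ in the additive case and $\Delta=c(a_2-a_1)$ in the multiplicative case. By (\ref{t0}) both take values in $R_S$ at every $b\in B_x$ with $b\ge t_0$. We obtain:
\[ \sum_{b\in B_x}\max(b,1)^{-\sigma}\ll(s+\log x)\,\zeta_S(\sigma)^{0.98} \, . \]
For large $x$, all but a bounded number of the $n\in E$ with $n\le x$ have the form $\Phi(a,b)$ with $a\in A_x$ and $b\in B_x$. For such $n$ we have $\max(b,1)\ll n$. Therefore:
\[ \sum_{n\in E,\ n\le x}n^{-\sigma}\ll1+\#A_x\sum_{b\in B_x}\max(b,1)^{-\sigma}\ll(s\log x)^3\,\zeta_S(\sigma)^{0.98} \, . \]
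Only two pairs of forms can occur as $x$ varies, one coming from $A$ and one from $B$, so the constants depend only on the decomposition.
\end{proof}

\section{The Euler product of a thin set} \label{euler}

In this section we deduce Theorems A and B. Both are contained in the case $E=R_P$ of the next statement.

\begin{thm} \label{density} Let $P$ be a non-empty thin set of primes, and let $E$ be a subset of $R_P$ such that:
\[ \liminf_{x\to\infty}\frac{\#(E\cap[1,x])}{\#(R_P\cap[1,x])}>0 \, . \]
Then $E$ has no decomposition.
\end{thm}

The set $P$ may be very irregular, so the scale at which we apply Theorem~\ref{main} has to be chosen with care. Assume for now that $P$ is thin and infinite. Then the Euler product $\zeta_P(\sigma)$ converges for all $\sigma>0$. We put:
\[ L(\sigma)=\log\zeta_P(\sigma) \, , \quad x(\sigma)=\exp(-2L'(\sigma)) \, . \]
Both functions are smooth and decreasing, and tend to infinity as $\sigma\to0$. Each Euler factor is at least $1/(\sigma\log p)$, and there are infinitely many of them. Hence:
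\begin{equation} \label{superlog}
L(\sigma)/\log(1/\sigma)\to\infty \quad\text{as } \sigma\to0 \, .
\end{equation}

\begin{prop} \label{scale} Let $P$ be thin and infinite, and let $K\ge1$. Then there are arbitrarily small $\sigma>0$ such that, with $x=x(\sigma)$, the inequality:
\[ L(\sigma)>K\log\big(\pi_P(x^3)\log x\big) \]
holds.
\end{prop}
\begin{proof} Write $t=1/\sigma$ and $f(t)=\log L(1/t)$. The function $f$ increases to infinity, and:
\[ \log x=2L(\sigma)\,t^2f'(t) \, . \]

We first express (\ref{thin}) in terms of $f$. For large $t$ define $z$ by $\log\log z=(2t)^{1/(1+\delta)}$. Then $\pi_P(w)\le w^{\sigma/2}$ for $w\ge z$, and so $\pi_P(w)\le zw^{\sigma/2}$ for all $w\ge1$. Partial summation gives $\sum_{p\in P}p^{-\sigma}\le2z$. As $1-2^{-\sigma}\ge\sigma/2$ for $\sigma\le1$, we find $L(\sigma)\le4tz$. Consequently:
\begin{equation} \label{growth}
\log\big(f(t)+\log t\big)\ll t^{1/(1+\delta)}
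\end{equation}
for large $t$.

Now suppose that the inequality of the proposition fails for all large $t$. Let $t'$ be any real number with $t'\ge12Kt^2f'(t)$, so that $\log x\le L(\sigma)t'/(6K)$. We have:
\[ \pi_P(x^3)\le x^{3/t'}\sum_{p\in P}p^{-1/t'}\le x^{3/t'}L(1/t') \, , \]
and therefore:
\[ L(\sigma)\le K\log\big(\pi_P(x^3)\log x\big)\le\tfrac12L(\sigma)+Kf(t')+K\log L(\sigma)+K\log t' \, . \]
For large $t$ we have $K\log L(\sigma)\le L(\sigma)/6$, and we arrive at:
\begin{equation} \label{recursion}
\mathrm{e}^{f(t)}\le3K\big(f(t')+\log t'\big) \, .
\end{equation}

To control $t'$ we argue as in Borel's growth lemma. Call $t$ \emph{regular} if $tf'(t)\le(4/\delta)f(t)^{1+\delta/2}$. If $f(t_1)\ge1$ then the integral of $f'f^{-1-\delta/2}$ over $[t_1,2t_1]$ is at most $2/\delta$, so this interval contains a regular point. At a large regular point $t$ we may apply (\ref{recursion}) with:
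\[ t'=(48K/\delta)\,t\,f(t)^{1+\delta/2} \, . \]
Since $f$ is increasing, an upper bound for $f$ of the form $O(t^a)$ or $O(\log t)$ which holds at all large regular points holds at all large points.

We use (\ref{recursion}) three times. Taking logarithms and inserting (\ref{growth}) at $t'$ gives:
\[ f(t)^{1+\delta}\ll t'\ll t\,f(t)^{1+\delta/2} \]
at regular points. Hence $f(t)\ll t^{2/\delta}$ for all large $t$, and in particular $t'\le t^{O(1)}$. With this bound, (\ref{recursion}) gives $\mathrm{e}^{f(t)}\le t^{O(1)}$ at regular points, whence $f(t)\ll\log t$ for all large $t$. With this last bound, (\ref{recursion}) gives $L(1/t)=\mathrm{e}^{f(t)}\ll\log t$ at all large regular points. This contradicts (\ref{superlog}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}] Suppose that $(\Phi,A,B)$ is a decomposition of $E$.

Let first $P$ be finite. As $E$ is infinite we may assume that $B$ is infinite. Take distinct $a_1,a_2\in A$. By (\ref{t0}) the product $\Phi(a_1,b)\Phi(a_2,b)$ lies in $R_P$ for infinitely many $b$. But a theorem of G.~P\'olya \cite{po} states that the greatest prime factor of a product of two non-proportional integer polynomials of degree one tends to infinity with the argument. This is a contradiction.

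Let now $P$ be infinite. Let $\sigma$ be small and put $x=x(\sigma)$. We have:
\[ \sum_{n\in R_P,\ n>x}n^{-\sigma}\le\frac{1}{\log x}\sum_{n\in R_P}n^{-\sigma}\log n=\frac{-L'(\sigma)\zeta_P(\sigma)}{\log x}=\frac12\zeta_P(\sigma) \, . \]
There are constants $c_1,c_2>0$ such that $\#(E\cap[1,w])\ge c_1\#(R_P\cap[1,w])-c_2$ for all $w\ge1$. By partial summation:
\[ \sum_{n\in E,\ n\le x}n^{-\sigma}\ge\tfrac12c_1\zeta_P(\sigma)-c_2 \, . \]
For small $\sigma$ the set $S=P\cap[1,x^3]$ is sufficient for $x$, and $\zeta_S(\sigma)\le\zeta_P(\sigma)$. Theorem~\ref{main} then gives:
\[ \zeta_P(\sigma)^{0.02}\ll\big(\pi_P(x^3)\log x\big)^3 \]
for all small $\sigma$. This contradicts Proposition~\ref{scale} with $K=151$.
\end{proof}

\begin{remark} We do not know whether (\ref{thin}) can be weakened to $\pi_P(x)=x^{o(1)}$, or to a small fixed power of $x$. Apart from the convergence of $\zeta_P$, the hypothesis enters only through (\ref{growth}). For denser sets the saving $\zeta_S(\sigma)^{0.02}$ in Theorem~\ref{main} need not outweigh the number of primes.
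\end{remark}

\section{Connection with smooth numbers} \label{smooth}

We turn to Theorem C. If $y$ is bounded then $F_y\sim R_P$ for a finite non-empty set $P$, and Theorem A applies. So we assume from now on that $y(n)\to\infty$. The two propositions below cover the remaining cases.

Let $h$ be a positive function on the integers $n\ge2$. We call $X$ a \emph{record} of $h$ if $h(X)\le h(n)$ for all $2\le n\le X$. If $\liminf h(n)=0$ then there are infinitely many records, and $h$ tends to zero along them.

We will use the saddle point formula of A.~Hildebrand and G.~Tenenbaum. Let $\Psi(x,Y)$ be the number of positive integers up to $x$ without prime factors larger than $Y$, and let $\zeta(\sigma,Y)$ be the Euler product over the primes up to $Y$.

\begin{thm} \label{ht} (Hildebrand-Tenenbaum \cite[Theorem 1]{ht}) Let $x\ge Y\ge2$, put $u=\log x/\log Y$, and define $\alpha>0$ and $\phi$ by:
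\[ \sum_{p\le Y}\frac{\log p}{p^\alpha-1}=\log x \, , \quad \phi=\sum_{p\le Y}\frac{p^\alpha(\log p)^2}{(p^\alpha-1)^2} \, . \]
Then, uniformly in $x$ and $Y$:
\[ \Psi(x,Y)=\frac{x^\alpha\zeta(\alpha,Y)}{\alpha\sqrt{2\pi\phi}}\Big(1+O\Big(\frac1u+\frac{\log Y}{Y}\Big)\Big) \, . \]
\end{thm}
Since $t^2\mathrm{e}^t\le(\mathrm{e}^t-1)^2$ for $t>0$, we have $\alpha^2\phi\le\pi(Y)\le Y$.

\begin{prop} \label{slow} Assume that $\liminf\log y(n)/\sqrt{\log n}=0$. Then $F_y$ is totally primitive.
\end{prop}
\begin{proof} Suppose that $F_y$ has an additive decomposition. Let $X$ tend to infinity through the records of $h(n)=\log y(n)/\sqrt{\log n}$. Put $x=X/4$, $n_0=\lfloor X/8\rfloor$, $Y=y(n_0)$ and $Y'=y(X)$. Then:
\[ 0\le\log Y'-\log Y\le h(X)\big(\sqrt{\log X}-\sqrt{\log n_0}\big)\to0 \, , \]
so that $\pi(Y')/\pi(Y)\to1$ by the prime number theorem. Let $u$ and $\alpha$ belong to $(x,Y)$ as in Theorem~\ref{ht}. As $h(X)\to0$ we have $u/\log Y\to\infty$, and $u\ge\sqrt{\log x}$ for large $X$. Moreover $\alpha<1$, because $\sum_{p\le Y}\log p/(p-1)\ll\log Y=o(\log x)$.

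Every odd integer counted by $\Psi(x,Y)$ can be moved into $(x/2,x]$ by a power of $2$, and the result lies in $F_y$. So $F_y$ has $\gg\Psi(x,Y)/\log x$ elements up to $x$. By Theorem~\ref{ht}:
\[ \sum_{n\in F_y,\ n\le x}n^{-\alpha}\gg\frac{\zeta(\alpha,Y)}{\sqrt{Y}\log x} \, . \]
The set of primes up to $Y'$ is sufficient for $x$. Put $L=\log\zeta(\alpha,Y)$. The Euler factors decrease with $p$, so that $\log\zeta(\alpha,Y')\le L\,\pi(Y')/\pi(Y)=(1+o(1))L$. Theorem~\ref{main} with $\sigma=\alpha$ now gives:
\begin{equation} \label{smallL}
L\ll\log Y+\log\log x\ll\log Y+\log u \, .
\end{equation}

We have three lower bounds for $L$. First, $L\ge\sum_{p\le Y}p^{-\alpha}\ge\pi(Y)Y^{-\alpha}$. Second, by the definition of $\alpha$:
\[ L\ge\sum_{p\le Y}p^{-\alpha}\ge(1-2^{-\alpha})\sum_{p\le Y}\frac{1}{p^\alpha-1}\ge\frac{\alpha u}{2} \, . \]
Third, for each fixed $r$ and large $X$ the first $r$ Euler factors give $L\ge r\log(1/\alpha)-O_r(1)$. Using the first bound if $\alpha<1/2$ and the second otherwise, we get $L/\log Y\to\infty$. Using the third bound if $\alpha<u^{-1/2}$ and the second otherwise, we get $L/\log u\to\infty$. This contradicts (\ref{smallL}).
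\end{proof}

For larger thresholds we replace Proposition~\ref{pairs} by a sieve argument. As in \cite{eh}, it relies on the equidistribution of smooth numbers in residue classes. We need the large sieve inequality \cite[Theorem 7.13]{ik} in the form:
\begin{equation} \label{largesieve}
\sum_{\chi}\Big|\sum_{n\le N}c_n\chi(n)\Big|^2\le(D^2+N)\sum_{n\le N}|c_n|^2 \, ,
\end{equation}
where the $c_n$ are arbitrary complex numbers and $\chi$ runs over the primitive Dirichlet characters of conductor at most $D$.

\begin{prop} \label{fast} Assume that $\liminf\log y(n)/\sqrt{\log n}>0$ and that $\liminf\log y(n)/\log n=0$. Then $F_y$ is totally primitive.
\end{prop}
\begin{proof} Suppose that $F_y\sim A+B$ is a decomposition. Let $X$ tend to infinity through the records of $\log y(n)/\log n$, and put $x=X/4$ and $Y=y(X)$. Then $Y=X^{o(1)}$ and $\log X=Y^{o(1)}$. Since $X$ is a record we have $y(n)\ge\sqrt{Y}$ for $\sqrt{X}\le n\le X$. The primes up to $Y$ are sufficient for $x$. By Corollary~\ref{small} we may assume, after interchanging $A$ and $B$ if necessary, that $k=\#A_x$ satisfies $2\le k\le Y^3$. We will find a large $n\in F_y$ which is not in $A+B$.

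We start by selecting auxiliary primes. Put $z=\lfloor\sqrt{Y}\rfloor$, $W=10^6$ and $r=9W$, so that $z^r\ge Y^{4W}$ for large $Y$. For a Dirichlet character $\chi$ let $M(\chi)=z^{-1}\sum_{m\le z}\chi(m)$. We have:
\[ M(\chi)^r=z^{-r}\sum_{n\le z^r}c_n\chi(n) \, , \]
where the $c_n$ are non-negative, have sum $z^r$, and are at most $Y^{o(1)}$ by the divisor bound. By (\ref{largesieve}) with $D=Y^{2W}$ we get $\sum_\chi|M(\chi)|^{2r}\le Y^{o(1)}$. So at most $Y^2$ primitive characters of conductor up to $Y^{2W}$ satisfy $|M(\chi)|>Y^{-1/(2r)}$. Let $\mathcal{Q}$ be the set of primes in $(Y^{10},Y^W]$ which divide neither the conductor of such a character nor a difference of two distinct elements of $A_x$. For large $X$ we have removed at most $Y^7$ primes, and Mertens's theorem gives:
\[ 10\le\sum_{q\in\mathcal{Q}}\frac{1}{q-1}\le12 \, . \]

Put $J=2r(2W+8)$ and let $n_1$ be the power of $2$ in $[\sqrt{X},2\sqrt{X})$. Consider the random integer $n=n_1m_1\cdots m_J$, where the $m_i$ are independent and uniform in $\{1,\ldots,z\}$. For large $X$ we have $\sqrt{X}\le n\le x$, and hence $n\in F_y$. Let $d$ be a prime in $\mathcal{Q}$, or a product of two distinct such primes. All integers up to $z$ are prime to $d$, so $M(\chi)$ does not change if a character $\chi$ modulo $d$ is replaced by the primitive character inducing it. Thus $|M(\chi)|^J\le Y^{-2W-8}$ for every non-principal $\chi$ modulo $d$. By orthogonality:
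\begin{equation} \label{equi}
\Big|\Pr(n\equiv t\bmod d)-\frac{1}{\varphi(d)}\Big|\le Y^{-2W-8}
\end{equation}
for all $t$ prime to $d$.

For $a\in A_x$ let $Z_a$ be the number of pairs $(a',q)$ with $a'\in A_x\setminus\{a\}$ and $q\in\mathcal{Q}$ such that $q$ divides $n-a+a'$. For each $q$ the $k-1$ classes $a-a'$ modulo $q$ are distinct and non-zero. Put $\mu=(k-1)\sum_{q\in\mathcal{Q}}1/(q-1)$, so that $10(k-1)\le\mu\le12Y^3$. From (\ref{equi}) we obtain:
\[ \mathbb{E}Z_a=\mu+O(Y^{-5}) \, , \quad \mathbb{E}Z_a^2\le\mathbb{E}Z_a+\mu^2+O(Y^{-2}) \, . \]
Hence $\mathbb{E}(Z_a-\mu)^2\le2\mu$ for large $X$, and so $\Pr(Z_a=0)\le2/\mu$. The probability that some $Z_a$ vanishes is therefore at most $2k/\mu\le2/5$. As $n$ is always prime to each $q\in\mathcal{Q}$, inequality (\ref{equi}) also shows that $\Pr(n\in A_x)=O(Y^{-7})$.

We can thus fix a value of $n$ such that $n\notin A_x$ and $Z_a\ge1$ for all $a\in A_x$. Suppose that $n=a+b$ with $a\in A$ and $b\in B$. Then $a\in A_x$ and $1\le b\le x$. As $Z_a\ge1$, there are $a'\in A_x$ and a prime $q>Y^{10}$ such that $q$ divides the positive integer $a'+b$. This element of $A+B$ lies between $q$ and $X$. For large $X$ it therefore belongs to $F_y$, and so it has no prime factor larger than $Y$. This is absurd. Hence $F_y$ has arbitrarily large elements outside $A+B$, contrary to our assumption.
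\end{proof}

Propositions \ref{slow} and \ref{fast} together prove Theorem C.

\end{document}
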